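\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\dist{{\rm dist}}
\def\supp{{\rm supp}}
\def\loc{{\rm loc}}
\numberwithin{equation}{section}

\title{A short proof of the capacitary limit for nonlocal Dirichlet problems in periodically perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Alicandro, Gelli and Leone computed the $\Gamma$-limit of convolution-type energies with interaction length $\e$ when the admissible functions vanish on a $\delta$-periodic array of balls of critical radius $r_\delta$. The limit contains a capacitary term, which is local if $\e\ll r_\delta$ and nonlocal if $\e$ and $r_\delta$ are comparable. We give a short proof of both results under the original assumptions, which allow vector-valued functions, nonconvex integrands and interactions of unbounded range. The main tool is an explicit linear splitting of a function into a bulk part and a part supported near the perforations. By homogeneity of the integrand, the splitting does not increase the energy in the limit.

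\section{Introduction}

Convolution-type functionals
\begin{equation}\label{intro}
\frac1{\e^d}\int_\Omega\int_\Omega f\Big(\frac{y-x}{\e},\frac{u(y)-u(x)}{\e}\Big)\,dx\,dy,\qquad \Omega\subset\rr^d,
\end{equation}
approximate local energies on Sobolev spaces as $\e\to0$. Their study goes back to Bourgain, Brezis and Mironescu \cite{BBM} and to Ponce \cite{Pon}. For integrands with growth of order $p>1$, the theory in \cite{AABPT} gives a $\Gamma$-limit of the form $\int_\Omega f_{hom}(\nabla u)\,dx$.

Suppose now that $p<d$ and that $u$ must vanish on balls of radius $r_\delta\sim\delta^{d/(d-p)}$ centred at the points of $\delta\ZZ^d$. For local energies this constraint produces the zero-order ``strange term'' of Cioranescu and Murat \cite{CM}, which Ansini and Braides \cite{AB} derived by $\Gamma$-convergence in the nonlinear vectorial case. For the energies \eqref{intro} the problem was solved by Alicandro, Gelli and Leone \cite{AGL}. Their two main theorems identify the density of the extra term: it is the capacity associated with $f_{hom}$ if $\e/r_\delta\to0$, and a nonlocal capacity if $\e/r_\delta\to\alpha\in(0,+\infty)$.

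The proof in \cite{AGL} adapts the joining lemma of \cite{AB}, in which one selects an annulus of small energy around each perforation and makes the function constant on part of it. The proof also needs a reduction to interactions of finite range, a truncation lemma in $L^\infty$, and a nonlocal Gagliardo--Nirenberg--Sobolev inequality. Joining lemmas are used as well for fractional energies \cite{Foc,Foc2} and in the recent treatment of \eqref{intro} for $p=d$ \cite{BF}. For the discrete counterpart of \cite{AGL} see \cite{Fus}.

The aim of this paper is to prove the two theorems of \cite{AGL} without these tools. Let $\bar u$ be the function equal to the mean of $u$ on each periodicity cell, and let $\zeta$ be a periodic cut-off equal to $1$ near the perforations. We write
\[
u=a+b,\qquad b:=\zeta\,(u-\bar u).
\]
The function $a$ is constant near each perforation. If $u$ vanishes on the perforations, then in each cell $b$ is a test function for a capacitary problem. Since points have zero $d$-capacity, $\nabla\zeta$ can be made small in $L^d$ of a cell. By the Sobolev--Poincar\'e inequality, the difference quotients of $a$ and $b$ are then close to those of $u$ multiplied by $1-\zeta$ and $\zeta$, respectively. As $f$ is $p$-homogeneous and
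\[
(1-\zeta)^p+\zeta^p\le1,
\]
the energies of $a$ and $b$ add up to at most the energy of $u$, up to a vanishing error (Lemma \ref{split}). This gives the lower bound. The upper bound follows from the same splitting, on replacing $b$ by almost optimal capacitary potentials.

We use as known only classical facts on Lebesgue and Sobolev spaces and the $\Gamma$-convergence theorem without perforations (Theorem \ref{hom}), which defines $f_{hom}$ and is likewise quoted in \cite{AGL}. The estimates on nonlocal energies that we need all come from one mollification (Lemma \ref{moll}).

Several ideas come from earlier work. The plan of separating a bulk energy from a sum of capacities is that of \cite{AB,AGL}, and Proposition \ref{cap} follows in outline \cite[Propositions 6.5, 6.7 and 6.8]{AGL}. Cut-offs with small gradient in $L^d$ are a standard device in problems with critical Sobolev growth (see e.g.\ \cite{FM}), and Lemma \ref{split} is in the spirit of the IMS localization formula \cite[Section 3.1]{CFKS}. Lemma \ref{moll} is a form of the classical comparison between moduli of smoothness and $K$-functionals \cite[Chapter 5]{BS}; mollification is used in a similar way in \cite{BBM}. Our contribution is to use the splitting in place of the joining lemma. Unlike that lemma, it relies on the homogeneity of $f$, which is one of the hypotheses of \cite{AGL}.

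\section{Notation}

We fix integers $d\ge2$, $m\ge1$ and an exponent $p\in(1,d)$, and we define $p^*$ by $\frac1p=\frac1{p^*}+\frac1d$. We write $B_r(x)$ for the open ball of radius $r$ and $Q_r(x)$ for the open coordinate cube of side $r$ centred at $x$, and we omit $x$ when $x=0$. A \emph{Lipschitz set} is a bounded open subset of $\rr^d$ with Lipschitz boundary. The target space $\rr^m$ is omitted from the notation of function spaces, and $\|\cdot\|_q$ is the norm of $L^q(\rr^d)$. Identities between functions hold almost everywhere. The constant $C$ may change from line to line and never depends on the index of a sequence.

\section{Setting of the problem and main results}

Let $f:\rr^d\times\rr^m\to[0,+\infty)$ be a Borel function and put $M(\xi):=\sup_{|z|=1}f(\xi,z)$. The assumptions of \cite{AGL}, in force throughout, are the following.
\begin{itemize}
\item[\bf(H)] $f(\xi,tz)=t^pf(\xi,z)$ for all $\xi$, $z$ and $t>0$ (hence also for $t=0$).
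\item[\bf(G0)] There are $\lambda_0,r_0>0$ such that $f(\xi,z)\ge\lambda_0|z|^p$ whenever $|\xi|\le r_0$.
\item[\bf(G1)] $\int_{\rr^d}M(\xi)(1+|\xi|^p)\,d\xi<+\infty$.
\item[\bf(L)] $|f(\xi,z)-f(\xi,z')|\le CM(\xi)(|z|^{p-1}+|z'|^{p-1})|z-z'|$ for all $\xi,z,z'$.
\end{itemize}
For $\e>0$ and an open set $A\subset\rr^d$ let $A_\e(\xi):=\{x\in A: x+\e\xi\in A\}$ and
\[
D_\e^\xi u(x):=\frac{u(x+\e\xi)-u(x)}{\e},\qquad
\F_\e(u,A):=\int_{\rr^d}\int_{A_\e(\xi)}f\big(\xi,D^\xi_\e u(x)\big)\,dx\,d\xi .
\]
We denote by $\F^T_\e(u,A)$ the same integral restricted to $\xi\in B_T$. \emph{When the set is omitted, it is $\rr^d$.}

The limit without perforations is given by \cite[Theorem 6.1]{AABPT}, which under our assumptions reads as follows.

\begin{theorem}\label{hom}
For $S\in\rr^{m\times d}$ let
\[
f_{hom}(S):=\lim_{R\to+\infty}\frac1{R^d}\inf_v\int_{Q_R}\int_{Q_R}f\big(y-x,v(y)-v(x)\big)\,dx\,dy,
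\]
where $v\in L^p(Q_R)$ and $v(x)=Sx$ if $\dist(x,\partial Q_R)<1$. The function $f_{hom}$ is quasiconvex, in particular continuous, and $C^{-1}|S|^p\le f_{hom}(S)\le C|S|^p$. For every Lipschitz set $A$, the functionals $\F_\e(\cdot,A)$ $\Gamma$-converge in $L^p(A)$, as $\e\to0$, to the functional equal to $\int_Af_{hom}(\nabla u)\,dx$ on $W^{1,p}(A)$ and to $+\infty$ elsewhere.
\end{theorem}

Fix a Lipschitz set $\Omega$. For $0<r_\delta<\delta$ let $P_\delta:=\bigcup_{i\in\ZZ^d}B_{r_\delta}(\delta i)$ and, for $u\in L^p(\Omega)$,
\[
F_{\e,\delta}(u):=\begin{cases}\F_\e(u,\Omega)&\text{if $u=0$ on $P_\delta\cap\Omega$,}\\ +\infty&\text{otherwise.}\end{cases}
\]
We let $\delta=\delta_\e\to0$ as $\e\to0$ and assume that
\begin{equation}\label{scales}
\lim_{\delta\to0}\frac{r_\delta}{\delta^{d/(d-p)}}=\beta\in(0,+\infty),\qquad
\lim_{\e\to0}\frac{\e}{r_{\delta_\e}}=\alpha\in[0,+\infty).
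\end{equation}
We shall prove the next two statements. They are \cite[Theorems 3.5 and 3.6]{AGL}, with the constant $z$ subtracted from the test functions in the capacitary formulas.

\begin{theorem}[Local capacitary term]\label{main}
If \eqref{scales} holds with $\alpha=0$, then
\begin{equation}\label{limit}
\Gamma(L^p)\hbox{-}\lim_{\e\to0}F_{\e,\delta_\e}(u)=
\begin{cases}\displaystyle\int_\Omega f_{hom}(\nabla u)\,dx+\beta^{d-p}\int_\Omega\varphi^\alpha(u)\,dx&\text{if }u\in W^{1,p}(\Omega),\\ +\infty&\text{otherwise,}\end{cases}
\end{equation}
where
\[
\varphi^0(z):=\inf\Big\{\int_{\rr^d}f_{hom}(\nabla v)\,dx:\ v\in W^{1,p}_\loc(\rr^d)\cap L^{p^*}(\rr^d),\ v=-z\text{ on }B_1\Big\}.
\]
\end{theorem}

\begin{theorem}[Nonlocal capacitary term]\label{mainNL}
If \eqref{scales} holds with $\alpha>0$, then \eqref{limit} holds with
\[
\varphi^\alpha(z):=\inf\big\{\F_\alpha(v):\ v\in L^p(\rr^d)\text{ with compact support},\ v=-z\text{ on }B_1\big\}.
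\]
\end{theorem}

\section{Preliminary results}

\noindent{\bf Difference quotients}
\medskip

\noindent For a function $\Phi=\Phi(\xi,x)$, such as $D_\e u(\xi,x):=D^\xi_\e u(x)$, and for $T>0$ we set
\[
\|\Phi\|_M^p:=\int_{\rr^d}M(\xi)\,\|\Phi(\xi,\cdot)\|_p^p\,d\xi,\qquad
\tau(T):=\int_{\{|\xi|\ge T\}}M(\xi)(1+|\xi|^p)\,d\xi .
\]
By (G1), $\tau(T)\to0$ as $T\to+\infty$. By (L) and H\"older's inequality,
\begin{equation}\label{lip}
\int_{\rr^d}\int_{\rr^d}|f(\xi,\Phi+e)-f(\xi,\Phi)|\,dx\,d\xi\le C\big(\|\Phi\|_M+\|e\|_M\big)^{p-1}\|e\|_M .
\end{equation}
We shall use the product rule
\begin{equation}\label{leib}
D^\xi_\e(\psi g)=\psi\,D^\xi_\e g+g(\cdot+\e\xi)\,D^\xi_\e\psi .
\end{equation}
For a Sobolev function $g$ we have $D^\xi_\e g=\int_0^1\nabla g(\cdot+t\e\xi)\,\xi\,dt$. Hence $D_\e^\xi g\to\nabla g\,\xi$ in $L^p(\rr^d)$ as $\e\to0$ if $g\in W^{1,p}(\rr^d)$, and
\begin{equation}\label{dq}
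\|D^\xi_\e g\|_q\le|\xi|\,\|\nabla g\|_q,\qquad 1\le q\le\infty .
\end{equation}
If $g$ is periodic, \eqref{dq} also holds with both norms taken over a periodicity cell.

\medskip
\noindent{\bf Convolution-type energies}
\medskip

\noindent All our energies on $\rr^d$ are controlled by $G_\e(u):=\int_{B_{r_0}}\|D^\xi_\e u\|_p^p\,d\xi$.

\begin{lemma}\label{moll}
For every $\e>0$, each $u\in L^p(\rr^d)$ can be written as $u=w+h$, with $w\in W^{1,p}(\rr^d)$ and
\begin{equation}\label{wh}
\|w\|_{p^*}+\|\nabla w\|_p+\e^{-1}\|h\|_p\le C\,G_\e(u)^{1/p}.
\end{equation}
Moreover, for all $\xi\in\rr^d$, $T\ge r_0$ and open sets $A\subset\rr^d$,
\begin{gather}
\|D^\xi_\e u\|_p\le C(1+|\xi|)\,G_\e(u)^{1/p},\label{long}\\
\lambda_0G_\e(u)\le\F^T_\e(u)\le\F_\e(u)\le\|D_\e u\|_M^p\le C\,G_\e(u),\label{equiv}\\
\F_\e(u,A)\le\F^T_\e(u,A)+C\,\tau(T)\,G_\e(u).\label{tail}
\end{gather}
The constants depend only on $d$, $m$, $p$ and $f$.
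\end{lemma}

\begin{proof}
Take a scalar $\kappa\in C_c^\infty(B_{r_0})$ with $\int\kappa=1$, and put $w(x):=\int\kappa(\xi)u(x+\e\xi)\,d\xi$ and $h:=u-w$. Since $\int\nabla\kappa=0$,
\[
h=-\e\int\kappa(\xi)\,D^\xi_\e u\,d\xi,\qquad \nabla w=-\int D^\xi_\e u\otimes\nabla\kappa(\xi)\,d\xi .
\]
The inequalities of H\"older and Sobolev give \eqref{wh}. By \eqref{dq} we have $\|D^\xi_\e u\|_p\le|\xi|\|\nabla w\|_p+2\e^{-1}\|h\|_p$, which yields \eqref{long}. The first inequality in \eqref{equiv} is (G0). The rest of \eqref{equiv}, and \eqref{tail}, follow from $0\le f(\xi,z)\le M(\xi)|z|^p$, \eqref{long} and (G1).
\end{proof}

\section{Supporting results}

\subsection{A localization lemma}

The first lemma turns a sequence defined on a bounded set into a sequence defined on $\rr^d$. It will also serve to match boundary values.

\begin{lemma}\label{local}
Let $A$ be a bounded open set, $u\in W^{1,p}(\rr^d)$ and $\e_j\to0$. Let $u_j\to u$ in $L^p(A)$, with $\Lambda:=\limsup_j\F_{\e_j}(u_j,A)<+\infty$. For $\psi\in C_c^\infty(A;[0,1])$, the functions $\hat u_j:=u+\psi(u_j-u)$ converge to $u$ in $L^p(\rr^d)$, and
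\[
\limsup_j\F_{\e_j}(\hat u_j)\le\Lambda+C\,\|(1-\psi)\nabla u\|_p,
\]
where $C$ may depend on $\Lambda$ and $u$, but not on $\psi$.
\end{lemma}

\begin{proof}
Extend $u_j$ by $u$ outside $A$; the convergence of $\hat u_j$ is clear. By \eqref{leib} we have $D_{\e_j}\hat u_j=\psi D_{\e_j}u_j+e_j$, where
\[
\|e_j(\xi,\cdot)\|_p\le\|(1-\psi)D^\xi_{\e_j}u\|_p+|\xi|\,\|\nabla\psi\|_\infty\|u_j-u\|_p .
\]
Thus \eqref{dq}, (G1) and dominated convergence give
\begin{equation}\label{err}
\limsup_j\|e_j\|_M\le C\|(1-\psi)\nabla u\|_p .
\end{equation}
Let $T_j:=\dist(\supp\,\psi,\partial A)/\e_j\to+\infty$. If $|\xi|<T_j$ then $\supp\,\psi\subset A_{\e_j}(\xi)$, so by (H)
\begin{equation}\label{psi}
\int_{B_{T_j}}\int_{\rr^d}f\big(\xi,\psi D^\xi_{\e_j}u_j\big)\,dx\,d\xi\le\F_{\e_j}(u_j,A).
\end{equation}
By (G0) it follows that $G_{\e_j}(\hat u_j)\le C\big(\F_{\e_j}(u_j,A)+\|e_j\|_M^p\big)$ for large $j$. Hence, by \eqref{err} and \eqref{equiv}, the upper limits of $G_{\e_j}(\hat u_j)$ and $\|D_{\e_j}\hat u_j\|_M$ are bounded independently of $\psi$. Using first \eqref{tail}, and then \eqref{lip} and \eqref{psi}, we get
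\[
\limsup_j\F_{\e_j}(\hat u_j)=\limsup_j\F^{T_j}_{\e_j}(\hat u_j)\le\Lambda+C\limsup_j\|e_j\|_M ,
\]
and we conclude by \eqref{err}.
\end{proof}

\subsection{A splitting lemma}

Consider positive sequences such that
\begin{equation}\label{sep}
\delta_j\to0,\qquad\rho_j/\delta_j\to0,\qquad\e_j/\rho_j\to0 .
\end{equation}
We may suppose that $L_j:=\log\big(\delta_j/(8\rho_j)\big)>0$. Let $\zeta_j:\rr^d\to[0,1]$ be the $\delta_j\ZZ^d$-periodic Lipschitz function given on $Q_{\delta_j}$ by
\[
\zeta_j(x):=\begin{cases}1&\text{if }|x|\le2\rho_j,\\
L_j^{-1}\log\big(\delta_j/(4|x|)\big)&\text{if }2\rho_j<|x|<\delta_j/4,\\
0&\text{if }|x|\ge\delta_j/4.\end{cases}
\]
On the annulus $|\nabla\zeta_j(x)|=1/(L_j|x|)$. Since $L_j\to+\infty$ and $d\ge2$,
\begin{equation}\label{eta}
\eta_j:=\|\nabla\zeta_j\|_{L^d(Q_{\delta_j})}+\e_j\|\nabla\zeta_j\|_\infty\le CL_j^{\frac1d-1}+\frac{\e_j}{2\rho_jL_j}\longrightarrow0 .
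\end{equation}
The \emph{cells} are the cubes $Q^i_j:=Q_{\delta_j}(\delta_ji)$, $i\in\ZZ^d$. A bar over a function means that it is replaced, on each cell, by its mean over that cell.

\begin{lemma}\label{split}
Assume \eqref{sep}. Let $u_j\to u$ in $L^p(\rr^d)$ with $\sup_j\F_{\e_j}(u_j)<+\infty$, and set
\[
b_j:=\zeta_j\,(u_j-\bar u_j),\qquad a_j:=u_j-b_j .
\]
Then $\bar u_j\to u$ and $a_j\to u$ in $L^p(\rr^d)$, and for every open set $A\subset\rr^d$
\begin{equation}\label{key}
\F_{\e_j}(a_j,A)+\F_{\e_j}(b_j,A)\le\F_{\e_j}(u_j,A)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $u_j=w_j+h_j$ as in Lemma \ref{moll}. The constant in the Sobolev--Poincar\'e inequality on a cube does not depend on its side. Therefore, by \eqref{wh} and \eqref{equiv},
\[
\sum_{i\in\ZZ^d}\|w_j-\bar w_j\|^p_{L^{p^*}(Q^i_j)}\le C\|\nabla w_j\|_p^p\le C,\qquad\|h_j-\bar h_j\|_p\le2\|h_j\|_p\le C\e_j .
\]
H\"older's inequality on each cell now shows that, for every bounded $\delta_j\ZZ^d$-periodic scalar function $g$,
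\begin{equation}\label{mult}
\|g\,(u_j-\bar u_j)\|_p\le C\big(\|g\|_{L^d(Q_{\delta_j})}+\e_j\|g\|_\infty\big).
\end{equation}
The choice $g=1$ gives $\|b_j\|_p\le\|u_j-\bar u_j\|_p\le C\delta_j$, which proves the two convergences.

We claim that $e_j:=D_{\e_j}b_j-\zeta_jD_{\e_j}u_j$ satisfies $\|e_j\|_M\to0$. Let $T_j:=\delta_j/(4\e_j)\to+\infty$. If $|\xi|<T_j$ and $\zeta_j(x)\ne0$, then $x$ and $x+\e_j\xi$ lie in the same cell. Thus $\zeta_jD^\xi_{\e_j}\bar u_j=0$, and \eqref{leib} gives
\[
e_j(\xi,\cdot)=(u_j-\bar u_j)(\cdot+\e_j\xi)\,D^\xi_{\e_j}\zeta_j .
\]
By \eqref{mult} with $g=D^\xi_{\e_j}\zeta_j(\cdot-\e_j\xi)$, and by \eqref{dq}, we obtain $\|e_j(\xi,\cdot)\|_p\le C\eta_j|\xi|$. If instead $|\xi|\ge T_j$, then $\delta_j/\e_j\le4|\xi|$, and \eqref{long} gives
\[
\|e_j(\xi,\cdot)\|_p\le2\e_j^{-1}\|b_j\|_p+\|D^\xi_{\e_j}u_j\|_p\le C(1+|\xi|).
\]
Hence $\|e_j\|_M^p\le C\eta_j^p+C\tau(T_j)$, and the claim follows from \eqref{eta}.

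Finally,
\[
D_{\e_j}a_j=(1-\zeta_j)D_{\e_j}u_j-e_j,\qquad D_{\e_j}b_j=\zeta_jD_{\e_j}u_j+e_j,
\]
and $\|D_{\e_j}u_j\|_M$ is bounded by \eqref{equiv}. By \eqref{lip} and (H), the left-hand side of \eqref{key} equals
\[
\int_{\rr^d}\int_{A_{\e_j}(\xi)}\big((1-\zeta_j)^p+\zeta_j^p\big)\,f\big(\xi,D^\xi_{\e_j}u_j\big)\,dx\,d\xi+o(1).
\]
Since $(1-\zeta_j)^p+\zeta_j^p\le1$, this proves \eqref{key}.
\end{proof}

\subsection{Asymptotics of the approximating capacitary densities}

For $s>0$, $R\ge2$ and $z\in\rr^m$ define
\[
\varphi_{s,R}(z):=\inf\big\{\F_s(v):\ v\in L^p(\rr^d),\ v=-z\text{ on }B_1,\ v=0\text{ outside }B_R\big\}.
\]
By (H), the substitution $v(y)=c(x_0+ry)$ gives $\F_\e(c)=r^{d-p}\F_{\e/r}(v)$. Hence, for $\rho\ge2r$,
\begin{equation}\label{scaling}
\inf\big\{\F_\e(c):\ c\in L^p(\rr^d),\ c=-z\text{ on }B_r(x_0),\ c=0\text{ outside }B_\rho(x_0)\big\}=r^{d-p}\varphi_{\e/r,\,\rho/r}(z).
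\end{equation}

\begin{proposition}\label{cap}
Let $s_j>0$, $s_j\to\alpha\in[0,+\infty)$ and $R_j\to+\infty$. If $z_j\to u$ in $L^p(\rr^d)$, then $\varphi_{s_j,R_j}(z_j)\to\varphi^\alpha(u)$ in $L^1(\rr^d)$.
\end{proposition}

\begin{proof}
Fix $\theta\in C_c^\infty(B_2;[0,1])$ with $\theta=1$ on $B_1$. By \eqref{dq}, $\|D_s(z\theta)\|_M\le C|z|$, so that $\varphi_{s,R}(z)\le\F_s(-z\theta)\le C|z|^p$. If $v$ is admissible for $\varphi_{s,R}(z)$, then $v+(z-z')\theta$ is admissible for $\varphi_{s,R}(z')$. By \eqref{lip} and \eqref{equiv},
\[
\varphi_{s,R}(z')\le\F_s(v)+C\big(\F_s(v)^{1/p}+|z-z'|\big)^{p-1}|z-z'| .
\]
Taking the infimum over $v$ and exchanging $z$ and $z'$, we find
\[
|\varphi_{s,R}(z)-\varphi_{s,R}(z')|\le C(|z|+|z'|)^{p-1}|z-z'|,
\]
with $C$ independent of $s$ and $R$. By H\"older's inequality, $\varphi_{s_j,R_j}(z_j)-\varphi_{s_j,R_j}(u)\to0$ in $L^1(\rr^d)$. By dominated convergence it remains to prove that
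\begin{equation}\label{pointwise}
\varphi_{s_j,R_j}(z)\to\varphi^\alpha(z)\qquad\text{for each }z\in\rr^m .
\end{equation}

\noindent{\bf Case $\alpha>0$.} Put $t_j:=\alpha/s_j\to1$. Replacing $\xi$ by $t_j\xi$ and using (H), we have for all $v\in L^p(\rr^d)$
\[
\F_{s_j}(v)=\int_{\rr^d}\int_{\rr^d}t_j^{d+p}f\big(t_j\xi,D^\xi_\alpha v\big)\,dx\,d\xi .
\]
By (H), \eqref{long} and \eqref{equiv}, it follows that $|\F_{s_j}(v)-\F_\alpha(v)|\le C\omega_j\F_\alpha(v)$, where
\[
\omega_j:=\int_{\rr^d}(1+|\xi|^p)\sup_{|y|=1}\big|t_j^{d+p}f(t_j\xi,y)-f(\xi,y)\big|\,d\xi .
\]
By (L) and (G1), the map $\xi\mapsto f(\xi,\cdot)$ belongs to $L^1\big(\rr^d,(1+|\xi|^p)d\xi;\,C(S^{m-1})\big)$. On this space the dilations $g\mapsto g(t_j\,\cdot)$ converge strongly to the identity, because they are uniformly bounded and converge on the dense subspace of continuous maps with compact support. Hence $\omega_j\to0$, and $\varphi_{s_j,R_j}(z)=(1+o(1))\varphi_{\alpha,R_j}(z)$. By definition, $\varphi_{\alpha,R}(z)$ decreases to $\varphi^\alpha(z)$ as $R\to+\infty$, and \eqref{pointwise} follows.

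\smallskip
\noindent{\bf Case $\alpha=0$.} Choose $v_j$ admissible for $\varphi_{s_j,R_j}(z)$ with $\F_{s_j}(v_j)\le\varphi_{s_j,R_j}(z)+1/j\le C$. By Lemma \ref{moll}, $v_j=w_j+h_j$ with $\|w_j\|_{p^*}+\|\nabla w_j\|_p\le C$ and $\|h_j\|_p\le Cs_j\to0$. By Rellich's theorem, along a subsequence realizing $\liminf_j\varphi_{s_j,R_j}(z)$, the functions $v_j$ converge in $L^p_\loc(\rr^d)$ to some $v\in W^{1,p}_\loc(\rr^d)\cap L^{p^*}(\rr^d)$, with $v=-z$ on $B_1$. Theorem \ref{hom} on the balls $B_R$ gives
\[
\liminf_j\varphi_{s_j,R_j}(z)\ge\sup_R\int_{B_R}f_{hom}(\nabla v)\,dx\ge\varphi^0(z).
\]

Conversely, let $v$ be admissible for $\varphi^0(z)$ with finite energy, so that $\nabla v\in L^p(\rr^d)$. We must show that
\begin{equation}\label{capsup}
\limsup_j\varphi_{s_j,R_j}(z)\le\int_{\rr^d}f_{hom}(\nabla v)\,dx .
\end{equation}
As $R\to+\infty$,
\[
\big\|\nabla\big(\theta(\cdot/R)v\big)-\nabla v\big\|_p\le\|\nabla v\|_{L^p(\rr^d\setminus B_R)}+\|\nabla\theta\|_d\,\|v\|_{L^{p^*}(\rr^d\setminus B_R)}\to0 .
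\]
Since $f_{hom}$ is continuous with $p$-growth, we may therefore assume that $v=0$ outside some ball $B_R$, $R\ge2$. Let $v_j$ be a recovery sequence for $v$ on $A:=B_R\setminus\overline B_1$, given by Theorem \ref{hom}, and let $\psi\in C_c^\infty(A;[0,1])$. The function $v+\psi(v_j-v)$ equals $v$ outside $A$, so it is admissible for $\varphi_{s_j,R_j}(z)$ once $R_j\ge R$. By Lemma \ref{local},
\[
\limsup_j\varphi_{s_j,R_j}(z)\le\int_Af_{hom}(\nabla v)\,dx+C\|(1-\psi)\nabla v\|_p .
\]
As $\nabla v=0$ outside $A$, letting $\psi$ increase to $\chi_A$ proves \eqref{capsup}.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{mainNL}}

From here on the argument is the same for all $\alpha\in[0,+\infty)$. Fix $\e_j\to0$ and put
\[
\delta_j:=\delta_{\e_j},\qquad r_j:=r_{\delta_j},\qquad\rho_j:=\sqrt{r_j\delta_j},\qquad s_j:=\e_j/r_j .
\]
By \eqref{scales} we have $s_j\to\alpha$, $r_j^{d-p}\delta_j^{-d}\to\beta^{d-p}$ and $r_j/\delta_j\to0$. In particular $r_j/\rho_j\to0$ and \eqref{sep} holds. We always take $j$ large, and we extend functions in $W^{1,p}(\Omega)$ to functions in $W^{1,p}(\rr^d)$.

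\medskip
\noindent{\bf Step 1: the $\Gamma$-$\liminf$ inequality.}
Let $u_j\to u$ in $L^p(\Omega)$. Passing to a subsequence, we may assume that $F_{\e_j,\delta_j}(u_j)$ is bounded and converges. Then $u_j=0$ on $P_{\delta_j}\cap\Omega$, and $u\in W^{1,p}(\Omega)$ by Theorem \ref{hom}.

Fix a Lipschitz set $U\subset\subset\Omega$. Lemma \ref{local}, with $A=\Omega$ and $\psi=1$ on $U$, gives functions $\hat u_j\to u$ in $L^p(\rr^d)$ which have bounded energy on $\rr^d$ and equal $u_j$ on $U$. Split $\hat u_j=a_j+b_j$ as in Lemma \ref{split}. Let $z^i_j$ be the mean of $\hat u_j$ on $Q_j^i$, and let $z_j$ be the function equal to $z^i_j$ on $Q^i_j$. Then $z_j\to u$ and $a_j\to u$ in $L^p(\rr^d)$. By \eqref{key} and Theorem \ref{hom},
\begin{equation}\label{low}
\lim_jF_{\e_j,\delta_j}(u_j)\ge\liminf_j\F_{\e_j}(\hat u_j,U)\ge\int_Uf_{hom}(\nabla u)\,dx+\liminf_j\F_{\e_j}(b_j,U).
\end{equation}

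If $Q^i_j\subset U$, the function $b^i_j:=b_j\chi_{Q^i_j}$ equals $-z^i_j$ on $B_{r_j}(\delta_ji)$ and vanishes outside $B_{\delta_j/4}(\delta_ji)$. Let $T_j:=\delta_j/(4\e_j)$. If $|\xi|<T_j$ and $D^\xi_{\e_j}b^i_j(x)\ne0$, then both $x$ and $x+\e_j\xi$ lie in $Q^i_j$. Hence \eqref{tail}, \eqref{equiv} and \eqref{scaling} give, with $R_j:=\delta_j/(4r_j)$,
\[
\F_{\e_j}(b_j,Q^i_j)\ge\F^{T_j}_{\e_j}(b^i_j)\ge\big(1-C\tau(T_j)\big)\F_{\e_j}(b^i_j)\ge\big(1-C\tau(T_j)\big)\,r_j^{d-p}\varphi_{s_j,R_j}(z^i_j).
\]
We sum over these cells, whose union $U_j$ satisfies $|U\setminus U_j|\to0$. By Proposition \ref{cap},
\[
\F_{\e_j}(b_j,U)\ge\big(1-C\tau(T_j)\big)\frac{r_j^{d-p}}{\delta_j^d}\int_{U_j}\varphi_{s_j,R_j}(z_j)\,dx\longrightarrow\beta^{d-p}\int_U\varphi^\alpha(u)\,dx .
\]
Inserting this in \eqref{low} and letting $U$ increase to $\Omega$, we obtain the lower bound.

\medskip
\noindent{\bf Step 2: the $\Gamma$-$\limsup$ inequality.}
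Let $u\in W^{1,p}(\Omega)$ and fix a Lipschitz set $A\supset\supset\Omega$. Take a recovery sequence for $u$ on $A$ from Theorem \ref{hom}, and apply Lemma \ref{local} to it with $\psi=1$ on $\Omega$. For the resulting sequence $\hat u_j$, define $a_j$, $z_j^i$ and $z_j$ as in Step 1. Then $a_j=z^i_j$ on $B_{2\rho_j}(\delta_ji)$. By Lemma \ref{split}, $a_j\to u$ and $z_j\to u$ in $L^p(\rr^d)$, and
\begin{equation}\label{bulk}
\sup_j\F_{\e_j}(a_j)<+\infty,\qquad\limsup_j\F_{\e_j}(a_j,\Omega)\le\int_Af_{hom}(\nabla u)\,dx .
\end{equation}

Let $I_j:=\{i:Q^i_j\cap\Omega\ne\emptyset\}$, which has at most $C\delta_j^{-d}$ elements, and let now $R_j:=\rho_j/r_j$. By \eqref{scaling}, for each $i\in I_j$ there is $c^i_j\in L^p(\rr^d)$, equal to $-z^i_j$ on $B_{r_j}(\delta_ji)$ and to $0$ outside $B_{\rho_j}(\delta_ji)$, such that
\[
\F_{\e_j}(c^i_j)\le r_j^{d-p}\varphi_{s_j,R_j}(z^i_j)+\delta_j^{d+1}.
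\]
The sets $\Omega_j:=\bigcup_{i\in I_j}Q^i_j$ satisfy $|\Omega_j\setminus\Omega|\to0$, since $|\partial\Omega|=0$. By Proposition \ref{cap},
\begin{equation}\label{sum}
\sum_{i\in I_j}\F_{\e_j}(c^i_j)\le\frac{r_j^{d-p}}{\delta_j^d}\int_{\Omega_j}\varphi_{s_j,R_j}(z_j)\,dx+C\delta_j\longrightarrow\beta^{d-p}\int_\Omega\varphi^\alpha(u)\,dx .
\end{equation}

Define
\[
v_j:=a_j+\sum_{i\in I_j}c^i_j ,
\]
so that $v_j=0$ on $P_{\delta_j}\cap\Omega$. Writing $c^i_j=w+h$ as in Lemma \ref{moll} and using H\"older's inequality on $B_{\rho_j}(\delta_ji)$, we get
\[
\|c^i_j\|_p\le C\rho_j\|w\|_{p^*}+\|h\|_p\le C\rho_j\,\F_{\e_j}(c^i_j)^{1/p}.
\]
The functions $c^i_j$ have disjoint supports, so \eqref{sum} gives $\|v_j-a_j\|_p\le C\rho_j$. Thus $v_j\to u$ in $L^p(\rr^d)$.

To estimate the energy, let now $T_j:=\rho_j/\e_j\to+\infty$ and $|\xi|<T_j$. Suppose that one of the points $x$ and $x+\e_j\xi$ lies in $B_{\rho_j}(\delta_ji)$ for some $i\in I_j$. Then both lie in $B_{2\rho_j}(\delta_ji)$, where $v_j=z^i_j+c^i_j$, and so $D^\xi_{\e_j}v_j(x)=D^\xi_{\e_j}c^i_j(x)$. In all other cases $D^\xi_{\e_j}v_j(x)=D^\xi_{\e_j}a_j(x)$. Consequently, for every open set $E$,
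\[
\F^{T_j}_{\e_j}(v_j,E)\le\F_{\e_j}(a_j,E)+\sum_{i\in I_j}\F_{\e_j}(c^i_j).
\]
For $E=\rr^d$ this shows, by \eqref{equiv}, \eqref{bulk} and \eqref{sum}, that $G_{\e_j}(v_j)$ is bounded. Taking then $E=\Omega$ and using \eqref{tail}, \eqref{bulk} and \eqref{sum}, we obtain
\[
\limsup_jF_{\e_j,\delta_j}(v_j)=\limsup_j\F^{T_j}_{\e_j}(v_j,\Omega)\le\int_Af_{hom}(\nabla u)\,dx+\beta^{d-p}\int_\Omega\varphi^\alpha(u)\,dx .
\]
The right-hand side therefore bounds the $\Gamma$-$\limsup$ at $u$. Since $|A\setminus\Omega|$ can be taken arbitrarily small, both theorems are proved.\qed

\begin{thebibliography}{99}

\bibitem{AABPT} R. Alicandro, N. Ansini, A. Braides, A. Piatnitski and A. Tribuzio, \emph{A Variational Theory of Convolution-Type Functionals}, SpringerBriefs on PDEs and Data Science, Springer, Singapore, 2023.

\bibitem{AGL} R. Alicandro, M. S. Gelli and C. Leone, Variational analysis of nonlocal Dirichlet problems in periodically perforated domains, \emph{Calc. Var. Partial Differential Equations} {\bf 64} (2025), article 232. Statements are numbered here as in arXiv:2406.16040.

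\bibitem{AB} N. Ansini and A. Braides, Asymptotic analysis of periodically-perforated nonlinear media, \emph{J. Math. Pures Appl.} {\bf 81} (2002), 439--451.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{BF} G. C. Brusca and G. Fusco, Emergence of a convex strange term via homogenization of non-local energies at the critical exponent, preprint (2026), arXiv:2609.11371.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar, Vol. II}, Res. Notes in Math. 60, Pitman, 1982, 98--138.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry}, Springer, Berlin, 1987.

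\bibitem{FM} M. Flucher and S. M\"uller, Concentration of low energy extremals, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 16} (1999), 269--298.

\bibitem{Foc} M. Focardi, Aperiodic fractional obstacle problems, \emph{Adv. Math.} {\bf 225} (2010), 3502--3544.

\bibitem{Foc2} M. Focardi, The Bourgain, Brezis, Mironescu localization for deterministic obstacle problems, preprint (2026), arXiv:2610.25515.

\bibitem{Fus} G. Fusco, Variational analysis of discrete Dirichlet problems in periodically perforated domains, \emph{ESAIM Control Optim. Calc. Var.} {\bf 31} (2025), article 99.

\bibitem{Pon} A. C. Ponce, A new approach to Sobolev spaces and connections to $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} {\bf 19} (2004), 229--255.

\end{thebibliography}

\end{document}
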